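# Beating Goemans–Williamson at bounded degree, one edge at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsieh and Kothari proved that weighted Max-2LIN on graphs of maximum degree $d$ can be approximated within $\alpha_{GW}+\Omega(1/(d^2\log d))$. We give a short elementary proof, which yields $\alpha_{GW}+\Omega(1/d^2)$. Earlier proofs improve a rounded solution by polling the neighbours of a vertex, and must show that the poll is not too close to a tie. Our proof has no such step. We round with a random hyperplane, then round the vertices near it with a second hyperplane. The rounding never reads the weights, and the analysis treats one edge at a time.

## 1. Introduction

A weighted Max-2LIN instance is a graph on $\{1,\dots,n\}$ in which each edge $e=ij$ has a weight $w_e\ge0$ and a sign $b_e\in\{\pm1\}$. An assignment $x\in\{\pm1\}^n$ satisfies $e$ if $x_i=b_ex_j$. Its value is the total weight of the satisfied edges, and OPT is the largest value. Max-Cut is the case in which every sign is $-1$. Write $\alpha=\alpha_{GW}\approx0.878$ for the Goemans–Williamson ratio [GW].

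**Theorem.** *There are an absolute constant $c>0$ and a randomized polynomial-time algorithm that, given a weighted Max-2LIN instance of maximum degree at most $d$, outputs an assignment of expected value at least $(\alpha+c/d^2)\,\mathrm{OPT}$.*

This implies the main theorem of Hsieh and Kothari [HK], for all degrees, weights and signs.

### Previous results

For unweighted Max-Cut, Feige, Karpinski and Langberg [FKL] obtained a gain of $\Omega(1/d^4)$ over $\alpha$, and Florén [Fl] improved it to $\Omega(1/d^3)$. Hsieh and Kothari [HK] obtained $\Omega(1/(d^2\log d))$ for weighted Max-2LIN. Ghoshal et al. [GHL+] extended their method to other Boolean 2-CSPs. Ghosh [Gh] obtained a gain of $\Omega(1/d^2)$ over threshold rounding for Boolean 2-CSPs under a geometric regularity condition, which allows parity constraints.

The best known gain for Max-2LIN is $\Omega(1/(d\log d))$, due to Buhai et al. [BGH+]. They also prove Unique Games hardness matching it up to logarithmic factors.

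### What is new

The contribution is the rounding and its proof. The bound itself is weaker than that of [BGH+].

All the proofs above let the neighbours of a vertex vote on its label. They need an anti-concentration estimate showing that the votes do not cancel. They must also account for interference between updates at adjacent vertices.

- [HK] computes the second moment of the weighted vote. It bounds this using the power series of $\arcsin$, the asymptotics of its coefficients and the Schur product theorem, and then passes to a first moment.
- [BGH+] uses the same series for a smoothed vote, with a finer bound on the interference.
- [Gh] avoids the series. It bounds the expected absolute vote by perturbing the Gaussian and controlling votes that change in opposite directions. It handles interference by a forward pass and a reverse sweep.

Our rounding takes no vote, so neither step arises. Two observations replace them.

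1. A hyperplane moved a distance $\varepsilon$ off centre separates two vectors less often, by a factor $e^{-\varepsilon^2/2}$. Giving unbiased labels to the vertices in a slab of half-width $\varepsilon$ has the same effect on an edge, provided the edge is satisfied whenever both its ends are in the slab.
2. If $\varepsilon$ is a small multiple of $1/d$, the relevant edges inside the slab are easy to satisfy. Move each vertex to the midpoint of any one of its edges there, and round again.

### Borrowed ideas

The use of triangle inequalities and the restriction to edges near the worst angle come from [FKL]. The thin slab is as in [HK]. Unbiased labels for undecided vertices appear in RPR² rounding [FL], and Trevisan [Tr] solves a new instance on the undecided vertices. Lemma 1 is a classical level-crossing bound, a case of Rice's formula, and we prove it here. Protecting the other edges by applying an update only with constant probability also appears in [Gh].

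## 2. Setup

**The relaxation.** We use the same semidefinite program as [HK]. For unit vectors $v_1,\dots,v_n$ and an edge $e=ij$, let $\theta_e\in[0,\pi]$ be the angle between $v_i$ and $b_ev_j$, and put $s_e=(1+\cos\theta_e)/2$. The program maximizes $\sum_e w_es_e$ subject to the triangle inequalities

$$
\langle v-p,\;v-q\rangle\ge0\qquad\text{for all }v,p,q\in\{\pm v_1,\dots,\pm v_n\}.\tag{1}
$$

Every assignment gives a feasible one-dimensional solution, so an optimal solution has $\sum_e w_es_e\ge\mathrm{OPT}$.

**Hyperplane rounding.** Let $g$ be a standard Gaussian vector. The hyperplane $g^\perp$ separates two nonzero vectors at angle $\theta$ with probability $\theta/\pi$ [GW]. Hence the assignment $x_i=\operatorname{sgn}\langle g,v_i\rangle$ satisfies $e$ with probability $1-\theta_e/\pi$. By definition, $\alpha$ is the minimum on $[0,\pi)$ of

$$
r(\theta)=\frac{1-\theta/\pi}{(1+\cos\theta)/2}.
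$$

The derivative $r'(\theta)$ has the sign of the strictly increasing function $(\pi-\theta)\tan(\theta/2)-1$, which vanishes at a point $\theta_*\in(0.80,0.82)$. So $r$ strictly decreases from $r(0)=1$ to $r(\theta_*)=\alpha$, and then strictly increases.

**Critical edges.** Fix

$$
\gamma=10^{-3},\qquad \varepsilon=\gamma^2/d.
$$

Call an angle *critical* if it is within $\gamma$ of $\theta_*$, and call an edge $e$ critical if $\theta_e$ is. Critical angles lie in $[\pi/4,\pi/3]$. The absolute constant $\alpha'=\min\{r(\theta_*-\gamma),r(\theta_*+\gamma)\}$ lies in $(\alpha,1)$, and

$$
1-\theta_e/\pi\ \ge\ \begin{cases}\alpha\, s_e&\text{if $e$ is critical,}\\ \alpha' s_e&\text{otherwise.}\end{cases}\tag{2}
$$

**A density bound.** Let $P$ be a subspace, let $g_P$ be the projection of $g$ onto $P$, and let $v\notin P$. Given $g_P$, the variable $\langle g,v\rangle$ is Gaussian with standard deviation $\sigma=\operatorname{dist}(v,P)$. Its density is at most $1/(2\sigma)$, so

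$$
\Pr\big[\,|\langle g,v\rangle|\le\varepsilon\ \big|\ g_P\big]\le\frac{\varepsilon}{\operatorname{dist}(v,P)}.\tag{3}
$$

## 3. The rounding

**Slab rounding.** Draw independent standard Gaussian vectors $g$ and $g'$. Put $g_i=\langle g,v_i\rangle$ and $S=\{i:|g_i|\le\varepsilon\}$.

1. For $i\notin S$, set $x_i=\operatorname{sgn}g_i$.
2. For $i\in S$, take the first critical edge $ik$ with $k\in S$, in some fixed order of the edges, and put $z_i=v_i+b_{ik}v_k$. If there is no such edge, put $z_i=v_i$. Set $x_i=\operatorname{sgn}\langle g',z_i\rangle$.

Critical angles are acute, so $z_i\ne0$. Thus, given $g$, each label in $S$ is unbiased.

## 4. Analysis

**Lemma 1 (off-centre hyperplanes cut less).** *Let $u,v$ be unit vectors at angle $\theta\in(0,\pi)$, and let $t\in\mathbb R$. The probability that $t$ lies between $\langle g,u\rangle$ and $\langle g,v\rangle$ is at most $e^{-t^2/2}\,\theta/\pi$.*

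*Proof.* We may take $g$ to be a standard Gaussian in the plane of $u$ and $v$. The line $\{p:\langle g,p\rangle=t\}$ meets the unit circle only if $\|g\|\ge|t|$, which has probability $e^{-t^2/2}$. Conditional on this event, each of the two intersection points is uniform on the circle, by rotational symmetry. If the line separates $u$ from $v$, then one of these points lies on the arc of length $\theta$ joining them. This has conditional probability at most $2\cdot\theta/(2\pi)$. ∎

The next lemma is the only place where the triangle inequalities are used.

**Lemma 2 (nearly coplanar neighbours nearly coincide).** *Let $v,p,q\in\{\pm v_1,\dots,\pm v_n\}$, where $p$ and $q$ both make critical angles with $v$. If $q$ is within distance $\gamma$ of $\operatorname{span}(v,p)$, then $\|q-p\|\le4\gamma$.*

*Proof.* Let the two critical angles be $\theta$ and $\theta'$, so $|\theta-\theta'|\le2\gamma$. Choose coordinates in which

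$$
v=(1,0,0),\qquad p=(\cos\theta,\sin\theta,0),\qquad q=(\cos\theta',y,h),\qquad |h|\le\gamma.
$$

Since $y^2+h^2=\sin^2\theta'$, the number $|y|$ is within $\gamma$ of $\sin\theta'$, and hence within $3\gamma$ of $\sin\theta$. So $q$ is within $\sqrt{2^2+3^2+1}\,\gamma<4\gamma$ of either $p$ or its mirror image $\bar p=(\cos\theta,-\sin\theta,0)$.

Because $\theta\in[\pi/4,\pi/3]$, we have $\|v-p\|\le1$ and

$$
\langle v-p,\;v-\bar p\rangle=-2\cos\theta\,(1-\cos\theta)\le-0.4.
$$

If $q$ were within $4\gamma$ of $\bar p$, we would get $\langle v-p,v-q\rangle\le-0.4+4\gamma<0$, contradicting (1). ∎

**Proposition 3.** *Slab rounding violates each critical edge $e$ with probability at most $\theta_e/\pi-\varepsilon^2/20$.*

*Proof.* Let $e=ij$ and $\theta=\theta_e$. We may assume $b_e=+1$. Indeed, negating $v_j$ together with the signs of all edges at $j$ only negates $x_j$, and leaves the set of satisfied edges unchanged. Let $B$ be the event that both $i$ and $j$ are in $S$.

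*Outside $B$.* Let $N$ count how many of the two numbers $\pm\varepsilon$ lie between $g_i$ and $g_j$. Condition on $g$, ignoring ties, which have probability zero.

- If neither end is in $S$, then $N\in\{0,2\}$, and $e$ is violated exactly when $N=2$.
- If exactly one end is in $S$, then $N=1$, and $e$ is violated with probability $1/2$.

In both cases $e$ is violated with probability $N/2$. By Lemma 1,

$$
\Pr[x_i\ne x_j\text{ and not }B]\ \le\ \tfrac12\,\mathbb E N\ \le\ e^{-\varepsilon^2/2}\,\frac\theta\pi\ \le\ \frac\theta\pi-\frac{\varepsilon^2}{16}.\tag{4}
$$

The last step uses $1-e^{-\varepsilon^2/2}\ge\varepsilon^2/4$ and $\theta\ge\pi/4$.

*Inside $B$.* Applying (3) first with the zero subspace and then with $\operatorname{span}(v_i)$ gives

$$
\Pr[B]\le\varepsilon\cdot\frac{\varepsilon}{\sin\theta}\le2\varepsilon^2.
$$

Let $P=\operatorname{span}(v_i,v_j)$. Call a neighbour $k$ of $i$ or $j$ *far* if $\operatorname{dist}(v_k,P)>\gamma$. There are at most $2d$ far neighbours, and $B$ depends only on $g_P$. By (3) and a union bound,

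$$
\Pr[\text{some far neighbour is in }S\mid B]\le 2d\cdot\varepsilon/\gamma=2\gamma.
$$

Now fix any $g$ for which $B$ holds and $S$ contains no far neighbour. Vertex $i$ selects some critical edge $ik$, because $ij$ is available. Since $k$ is not far, Lemma 2 gives $\|b_{ik}v_k-v_j\|\le4\gamma$. So $z_i$ is within $4\gamma$ of $m=v_i+v_j$. By symmetry, so is $z_j$.

As $\|m\|\ge1$, each of $z_i,z_j$ makes an angle of at most $\arcsin(4\gamma)\le2\pi\gamma$ with $m$. The second hyperplane therefore separates them with probability at most $4\gamma$. Altogether,

$$
\Pr[x_i\ne x_j\text{ and }B]\ \le\ 2\varepsilon^2(2\gamma+4\gamma)=12\gamma\,\varepsilon^2.\tag{5}
$$

Add (4) and (5), and note that $\frac1{16}-12\gamma>\frac1{20}$. ∎

**Proof of the Theorem.** Let $\lambda=(\alpha'-\alpha)/2$. Solve the relaxation. With probability $\lambda$ use slab rounding, and otherwise use hyperplane rounding.

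By Proposition 3, (2) and $s_e\le1$, a critical edge is satisfied with probability at least

$$
1-\frac{\theta_e}{\pi}+\frac{\lambda\varepsilon^2}{20}\ \ge\ \Big(\alpha+\frac{\lambda\gamma^4}{20\,d^2}\Big)s_e.
$$

For any other edge, hyperplane rounding alone contributes probability at least

$$
(1-\lambda)\,\alpha's_e\ \ge\ (\alpha'-\lambda)s_e=(\alpha+\lambda)s_e.
$$

So, with $c=\lambda\gamma^4/20$, every edge is satisfied with probability at least $(\alpha+c/d^2)s_e$. Multiply by $w_e$, sum over the edges, and use $\sum_e w_es_e\ge\mathrm{OPT}$. ∎

**Running time.** The relaxation has $O(n^3)$ constraints, and the rounding takes polynomial time whatever the value of $d$. We follow the usual conventions of [GW, HK] on finite-precision arithmetic and Gaussian sampling. The analysis applies to every feasible solution, so solving the relaxation to within a factor $1-c/(2d^2)$ changes only the constant $c$.
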